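\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of regularity for optimal transportation
with Euclidean cost on the embedded sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kitagawa and Warren on when optimal
transport on $\S^n$ with the cost $\norm{x-y}^2/2$ is a diffeomorphism. The
constant in their first theorem is improved by a factor of more than two.
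\end{abstract}

\section{Introduction}
We prove the two theorems below. Throughout, $n\geq2$, and the cost on
$\S^n\subseteq\R^{n+1}$ is $c(x,y):=\norm{x-y}^2/2$.

\begin{thm}\label{thm: main}
Let $\mu=e^f\,d\Vol$ and $\nu=e^g\,d\Vol$ be probability measures on $\S^n$,
where $f$ and $g$ are smooth and
\[
\Norm{Df}+\Norm{Dg}<\frac{2(n-1)}{\pi}.
\]
Then the optimal pairing of $\mu$ and $\nu$ is unique and is given by a
smooth diffeomorphism.
\end{thm}

\begin{thm}\label{thm: main 2}
The same conclusion holds for probability measures $\mu=\rho\,d\Vol$ and
$\nu=\bar\rho\,d\Vol$ with smooth positive densities if
\[
W_2^2(\mu,\nu)\leq\max\{\min\rho,\min\bar\rho\}\,\Delta_1(n),
\]
where
\begin{equation}\label{const}
\Delta_1(n):=\frac{\Vol(\S^{n-2})}{n(n+1)(n+2)}
\left(\frac2\pi\right)^{n+2}
\int_0^{\pi/2}\cos^{n+2}\theta\,\sin^{n-2}\theta\,d\theta.
\end{equation}
\end{thm}

\begin{cor}\label{cor: main}
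The hypothesis on $W_2^2$ in Theorem~\ref{thm: main 2} may be replaced by
\[
\Norm{\rho-\bar\rho}_{L^\infty}\leq
\max\{\min\rho,\min\bar\rho\}\,\frac{\Delta_1(n)}{\Vol(\S^n)}.
\]
\end{cor}

These results are due to Kitagawa and Warren \cite{KW12}, whose Theorem~1.1
has the root $\omega_0\approx0.85$ of $\omega_0e^{\omega_0}=2$ in place of our
factor $2$. Theorem~\ref{thm: main 2} is their
Theorem~1.2.\footnote{Positivity of the densities is implicit there. If exactly
one density has a zero, no diffeomorphism pairs the measures, and if both do,
the hypothesis forces $\mu=\nu$. Their Corollary~1.3 is printed with the
constant $\pi\Vol(\S^n)\Delta_1(n)$, but its proof yields
$\Delta_1(n)/(\pi\Vol(\S^n))$. Corollary~\ref{cor: main} improves the latter
constant, and we make no claim about the former.}
For the squared geodesic distance no smallness is needed, by Loeper
\cite{Loe11}. For the present cost, Gangbo and McCann \cite{GM00} found that
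mass can split. Jeong and Kitagawa \cite{JK23} have since obtained continuous
optimal maps on $C^1$ convex hypersurfaces when $W_2$ is small, by a different
method that does not address smoothness.

As in \cite{KW12}, we solve a Monge--Amp\`ere equation by the continuity method
while keeping the gradient of the potential $u$ below $2/\pi$. Three
observations shorten the argument.
\begin{enumerate}
\item Optimality can be checked directly. The map $T$ defined by $u$ is a
covering of the sphere, hence injective, and the gradient bound forces every
minimum point of $u+c(\cdot,y)$ to be a preimage of $y$. This replaces the
reverse equation, the second continuity argument for $c$-convexity, and the
appeals to duality theory and to the uniqueness theorem of \cite{GM00}.
\item The gradient estimate follows from the Bochner identity \eqref{bochner}
and the inequality $\lambda+\lambda^{-1}\geq2$, once we keep a square term that
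is discarded in \cite{KW12}. The oscillation of the densities does not enter,
and $\omega_0$ disappears.
\item The trace of the same identity gives the second derivative estimate in a
few lines. We neither compute the Ma--Trudinger--Wang tensor nor quote the
estimate of \cite{MTW05}.
\end{enumerate}
No theorem on optimal transport is used. The only analytic results we quote are
the strong maximum principle, Schauder theory and the Evans--Krylov theorem.

Several ideas are borrowed. From \cite{KW12} come the equation, the test
function $\norm{Du}^2$ (following Delano\"e and Loeper \cite{DL06}), the
integral in Section~\ref{sec: grad2}, and the comparison that produces the
number $2/\pi$, for which a conversation with Figalli is acknowledged there.
Section~\ref{sec: hessian} is a special case of the mechanism of \cite{MTW05},
with a trace as test function as in Guan and Wang \cite{GW98}. Proving
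optimality by locating a minimum point is familiar for $C^2$-small potentials;
see \cite[Theorem 13.5]{Vil09}. Our path of measures, and the use of
semiconvexity to bound a gradient, also appear in Warren \cite{War25}.

Section~\ref{sec: setup} derives the equation. Section~\ref{sec: hessian}
bounds second derivatives, and Sections~\ref{sec: grad1} and~\ref{sec: grad2}
give one gradient estimate for each theorem. Section~\ref{sec: nonsplitting}
proves optimality, and Section~\ref{sec: proof} runs the continuity method.

\medskip
\noindent\textbf{Notation:}
\begin{center}
\begin{tabular}{lll}
Notation & Definition & Location\\ \hline
$\inner{\cdot}{\cdot}$, $\norm{\cdot}$ & Euclidean inner product and norm\\
$x^\perp$, $I$ & tangent space to $\S^n$ at $x$, and its identity map\\
$D$, $\Delta$ & covariant derivative on $\S^n$, and $\tr D^2$\\
$Du$, $D^2u$ & gradient in $x^\perp$, Hessian as a map of $x^\perp$\\
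$\Norm{Du}$ & $\max_{\S^n}\norm{Du}$\\
$\beta$, $T$, $w$ & quantities determined by $u$ & \eqref{defs}
\end{tabular}
\end{center}

\section{Set up of problem}\label{sec: setup}
\subsection{Monge and Kantorovich problems}
A \emph{pairing} of $\mu$ and $\nu$ is a probability measure $\gamma$ on
$\S^n\times\S^n$ with these marginals. We write $W_2^2(\mu,\nu)$ for the
infimum of $\int c\,d\gamma$ over all pairings, and call $\gamma$
\emph{optimal} if it attains the infimum. It is \emph{given by} a map $T$ if
$\gamma=(\Id\times T)_\#\mu$.

\subsection{$\S^n$ with Euclidean cost}
On the sphere, $c(x,y)=1-\inner xy$. For $u\in C^2(\S^n)$ with $\Norm{Du}<1$,
put
\begin{equation}\label{defs}
\beta:=\sqrt{1-\norm{Du}^2},\qquad T(x):=Du(x)+\beta(x)x,\qquad
w:=D^2u+\beta I.
\end{equation}
Thus $T(x)$ is the only $y\in\S^n$ that satisfies $\inner xy>0$ and has
orthogonal projection $Du(x)$ on $x^\perp$. We call $u$ \emph{admissible} if
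$\Norm{Du}<1$ and $w$ is positive definite everywhere. Differentiating $T$ in
$\R^{n+1}$ gives
\begin{equation}\label{dT}
dT(\xi)=w\xi+\inner{D\beta-Du}{\xi}\,x,\qquad \xi\in x^\perp.
\end{equation}

\begin{lemma}\label{lem: diffeo}
If $u$ is admissible, then $T$ is a $C^1$ diffeomorphism of $\S^n$ with
Jacobian $\det w/\beta$.
\end{lemma}
\begin{proof}
By \eqref{dT}, $w$ is $dT$ followed by the orthogonal projection
$T(x)^\perp\to x^\perp$. This projection multiplies volume by
$\inner{x}{T(x)}=\beta$, which gives the Jacobian. So $T$ is a local
diffeomorphism, and by compactness a covering map. Since $\S^n$ is simply
connected, $T$ is bijective.
\end{proof}

Hence, for admissible $u$, the map $T$ pushes $e^f\,d\Vol$ to $e^g\,d\Vol$
exactly when
\begin{equation}\label{eqn}
\log\det w=\log\beta+f-g\circ T.
\end{equation}

On the unit sphere, covariant derivatives in an orthonormal frame commute
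according to $u_{kij}=u_{ijk}+u_k\delta_{ij}-u_j\delta_{ik}$. For smooth $u$ and
$\phi:=\norm{Du}^2/2$ we have $\phi_{ij}=u_ku_{kij}+u_{ki}u_{kj}$, so
\begin{equation}\label{bochner}
D^2\phi=D_{Du}D^2u+(D^2u)^2+\norm{Du}^2I-Du\otimes Du.
\end{equation}
The Ricci identities also give the standard formulas
\begin{equation}\label{commute}
\Delta Du=D\Delta u+(n-1)Du,\qquad
\Delta D^2u=D^2\Delta u+2nD^2u-2(\Delta u)I.
\end{equation}

\section{Second derivative estimate}\label{sec: hessian}
Here $C\geq1$ denotes constants that depend only on $n$ and on a bound for the
$C^2$ norms of $f$ and $g$.

\begin{prop}\label{prop: hessian}
If $u$ is a smooth admissible solution of \eqref{eqn} with
$\Norm{Du}\leq2/\pi$, then $C^{-1}I\leq w\leq CI$.
\end{prop}
\begin{proof}
Since $\beta$ is bounded away from zero, \eqref{eqn} gives
$C^{-1}\leq\det w\leq C$. It is therefore enough to bound
$\Delta u=\tr w-n\beta$ from above. We work at a maximum point of $\Delta u$,
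where $D\Delta u=0$ and $D^2\Delta u\leq0$, and write $h^2:=\tr\,(D^2u)^2$ with
$h\geq0$.

The trace of \eqref{bochner} gives $\Delta\phi\geq h^2$. From $\beta^2=1-2\phi$
we get $\beta\Delta\beta=-\Delta\phi-\norm{D\beta}^2\leq-h^2$, so
$\Delta\beta\leq-h^2$. With \eqref{commute} this yields
$\Delta w\leq(Ch-h^2)I$. By concavity of $\log\det$,
\[
\Delta\log\det w\leq\tr(w^{-1}\Delta w)\leq(Ch-h^2)\tr w^{-1}.
\]
The right side of \eqref{eqn} has the form $B(x,Du)$, where $B(x,p)$ is bounded
in $C^2$ on $\{\norm p\leq2/\pi\}$. By the chain rule, third derivatives of $u$
enter its Laplacian only through a term linear in $\Delta Du$, which equals
$(n-1)Du$ at our point. The other terms are at most quadratic in $D^2u$. Hence
\[
(h^2-Ch)\tr w^{-1}\leq C(1+h^2).
\]
Either $h\leq2C$, or $\tr w^{-1}\leq4C$. In the second case the eigenvalues of
$w$ are bounded below, and so also above, because their product is at most $C$.
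In both cases $\max\Delta u$ is bounded.
\end{proof}

\section{Gradient estimate: Theorem~\ref{thm: main}}\label{sec: grad1}
\begin{thm}\label{thm: grad1}
Every smooth admissible solution of \eqref{eqn} satisfies
\[
(n-1)\Norm{Du}\leq\Norm{Df}+\Norm{Dg}.
\]
\end{thm}
\begin{proof}
We work at a maximum point $x$ of $\phi$, and may assume $p:=Du(x)\neq0$. There
$(D^2u)p=D\phi=0$, and so $D\beta=0$. It follows that $D_pD^2u=D_pw$ and
$wp=\beta p$. Let $\lambda_2,\dots,\lambda_n>0$ be the eigenvalues of $w$ on
the orthogonal complement of $p$. The sum of the last three terms of
\eqref{bochner} annihilates $p$, and acts on the other eigenvectors of $w$ by
\[
(\lambda_i-\beta)^2+1-\beta^2=\lambda_i^2+1-2\beta\lambda_i.
\]
Since $\lambda_i+\lambda_i^{-1}-2\beta\geq2(1-\beta)\geq1-\beta^2=\norm p^2$,
we obtain
\begin{align*}
0\geq\tr(w^{-1}D^2\phi)
&=D_p\log\det w+\sum_{i=2}^n\left(\lambda_i+\lambda_i^{-1}-2\beta\right)\\
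&\geq D_p\log\det w+(n-1)\norm p^2.
\end{align*}
By \eqref{dT}, $dT(p)=\beta p-\norm p^2x$, a vector of length $\norm p$. So
\eqref{eqn} gives
\[
D_p\log\det w=\inner{Df}{p}-\inner{Dg(T(x))}{dT(p)}
\geq-\left(\Norm{Df}+\Norm{Dg}\right)\norm p.
\]
Combine the last two displays and divide by $\norm p=\Norm{Du}$.
\end{proof}

\section{Gradient estimate: Theorem~\ref{thm: main 2}}\label{sec: grad2}
This estimate uses only admissibility.

\begin{thm}\label{thm: grad2}
If $u$ is admissible and $a:=\Norm{Du}>0$, then
\[
\int_{\S^n}c(x,T(x))\,d\Vol>\left(\frac{\pi a}{2}\right)^{n+2}\Delta_1(n).
\]
\end{thm}
\begin{proof}
Choose $x_0$ with $\norm{Du(x_0)}=a$. Let $\sigma(s)$ be a unit speed geodesic
leaving $x_0$ at an angle $\theta\leq\pi/2$ to $Du(x_0)$, and put
$q:=(u\circ\sigma)'$. Since $w>0$ and $\norm q\leq\norm{Du}<1$, we have
$q'\geq-\beta\geq-\sqrt{1-q^2}$, that is, $(\arcsin q)'\geq-1$. Set
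$s_0:=\arcsin(a\cos\theta)$ and $r:=\sin s$. For $0\leq s\leq s_0$,
\[
\norm{Du(\sigma(s))}\geq q(s)\geq\sin(s_0-s)\geq\sin s_0-\sin s=a\cos\theta-r.
\]
Now $c(x,T(x))=1-\beta\geq\norm{Du}^2/2$, strictly where $Du\neq0$. In polar
coordinates about $x_0$ we have $\sin^{n-1}s\,ds\geq r^{n-1}\,dr$. The integral
in the statement therefore exceeds
\[
\Vol(\S^{n-2})\int_0^{\pi/2}\left(\int_0^{a\cos\theta}
\frac{(a\cos\theta-r)^2}{2}\,r^{n-1}\,dr\right)\sin^{n-2}\theta\,d\theta.
\]
The inner integral is $(a\cos\theta)^{n+2}/\bigl(n(n+1)(n+2)\bigr)$. Compare
with \eqref{const}.
\end{proof}

\section{Nonsplitting}\label{sec: nonsplitting}
\begin{lemma}\label{lem: optimal}
Let $u$ be admissible with $\Norm{Du}\leq2/\pi$, and let $T_\#\mu=\nu$. Then
$(\Id\times T)_\#\mu$ is the unique optimal pairing of $\mu$ and $\nu$.
\end{lemma}
\begin{proof}
Fix $y\in\S^n$. Let $z$ be any minimum point of $u+c(\cdot,y)$, and let $d$ be
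the geodesic distance from $z$ to $y$. The first order condition says that
$Du(z)$ is the projection of $y$ on $z^\perp$, so $\norm{Du(z)}=\sin d$.
Comparing the values at $z$ and at $y$ gives
\begin{equation}\label{compare}
1-\cos d\leq u(y)-u(z)\leq\frac{2d}{\pi}.
\end{equation}
Suppose $d\geq\pi/2$. On $[\pi/2,\pi]$ the function $1-\cos d$ is strictly
concave, and it equals $2d/\pi$ at both ends. So $d\in\{\pi/2,\pi\}$, and
equality holds throughout \eqref{compare}. The second equality forces
$\norm{Du}=2/\pi$ along a shortest geodesic from $z$ to $y$, whereas
$\norm{Du(z)}=\sin d\in\{0,1\}$. This contradiction shows that $\inner zy>0$,
and hence $y=T(z)$.

By Lemma~\ref{lem: diffeo}, the only minimum point is thus $T^{-1}(y)$. The
minimum value $v(y)$ is continuous in $y$, and
\[
c(x,y)\geq v(y)-u(x),\qquad\text{with equality exactly when }y=T(x).
\]
So every pairing $\gamma$ has $\int c\,d\gamma\geq\int v\,d\nu-\int u\,d\mu$,
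with equality exactly when $\gamma$ is concentrated on the graph of $T$, that
is, when $\gamma=(\Id\times T)_\#\mu$.
\end{proof}

\section{Proof of Main Theorem}\label{sec: proof}
Besides the strong maximum principle and the linear Schauder theory
\cite[Chapters 3 and 6]{GT01}, we use two facts, in coordinate charts, about an
equation $F(x,Du,D^2u)=0$ with $F$ smooth. First, a $C^2$ solution along which
the equation is elliptic is smooth \cite[Lemma 17.16]{GT01}. Second, if $F$ is
concave in $D^2u$ and uniformly elliptic along a smooth solution, then that
solution has an interior $C^{2,\alpha}$ bound, for some $\alpha>0$, in terms of
its $C^2$ norm, the ellipticity constants and the first two derivatives of $F$
(the Evans--Krylov theorem, \cite[Theorem 17.14]{GT01}).

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: main 2}]
Write $\rho=e^f$ and $\bar\rho=e^g$. The hypotheses and the conclusion are
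symmetric in $\mu$ and $\nu$. We may thus assume $\Norm{Df}\leq\Norm{Dg}$ in
Theorem~\ref{thm: main}, and $\min\rho\geq\min\bar\rho$ in
Theorem~\ref{thm: main 2}. Define $g_t$ by
\[
\nu_t:=(1-t)\mu+t\nu=e^{g_t}\,d\Vol.
\]
Let $J$ be the set of $t\in[0,1]$ for which \eqref{eqn}, with $g_t$ in place of
$g$, has a smooth admissible solution $u$ with $\Norm{Du}\leq2/\pi$. We
normalize solutions by $\int u\,d\Vol=0$. Taking $u=0$ shows that $0\in J$. By
Lemmas~\ref{lem: diffeo} and~\ref{lem: optimal}, it suffices to show that
$1\in J$.

\emph{Every such solution has $\Norm{Du}<2/\pi$.} At each point $Dg_t$ is a
convex combination of $Df$ and $Dg$. So in the setting of
Theorem~\ref{thm: main} we have $\Norm{Dg_t}\leq\Norm{Dg}$, and
Theorem~\ref{thm: grad1} proves the claim. In the setting of
Theorem~\ref{thm: main 2}, mixing pairings of $\mu$ and $\nu$ with
$(\Id\times\Id)_\#\mu$ shows that $W_2^2(\mu,\nu_t)\leq tW_2^2(\mu,\nu)$. Since
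$T$ is optimal by Lemma~\ref{lem: optimal},
\[
(\min\rho)\int c(x,T(x))\,d\Vol\leq W_2^2(\mu,\nu_t)
\leq(\min\rho)\,\Delta_1(n),
\]
and Theorem~\ref{thm: grad2} proves the claim.

\emph{$J$ is closed.} By Proposition~\ref{prop: hessian}, the solutions are
bounded in $C^2$ and the equation is uniformly elliptic along them,
independently of $t\in J$. The equation is concave in $D^2u$, so the
Evans--Krylov and Schauder estimates bound the solutions in every $C^k$. If
$t_j\in J$ and $t_j\to t$, a subsequence of the corresponding solutions
converges smoothly to a solution at $t$ with $w\geq C^{-1}I$ and
$\Norm{Du}\leq2/\pi$.

\emph{$J$ is open in $[0,1]$.} Fix $\alpha\in(0,1)$. On the open set of
admissible functions in $C^{2,\alpha}(\S^n)$, consider the $C^1$ map
\[
\Phi(u,t):=\log\det w-\log\beta-f+g_t\circ T-\int u\,d\Vol\ \in\ C^\alpha(\S^n).
\]
If $\Phi(u,t)=0$, then by Lemma~\ref{lem: diffeo} the map $T$ pushes
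$\exp(\int u\,d\Vol)\,\mu$ to $\nu_t$. Comparing total masses gives
$\int u\,d\Vol=0$. So the zeros of $\Phi$ are exactly the normalized admissible
solutions, and they are smooth.

At a zero, the derivative of $\Phi$ in $u$ is
\[
\psi\mapsto L\psi-\int\psi\,d\Vol,\qquad
L\psi:=\tr(w^{-1}D^2\psi)+\inner{b}{D\psi},
\]
for some smooth vector field $b$. This is a compact perturbation of the
isomorphism $L-1\colon C^{2,\alpha}\to C^\alpha$, so it has index zero. If
$\psi$ is in its kernel, then $L\psi$ equals the constant $\int\psi\,d\Vol$.
Evaluating at a maximum and at a minimum of $\psi$ shows that this constant is
zero. By the strong maximum principle $\psi$ is constant, so $\psi=0$. The
implicit function theorem now continues the solution at any $t\in J$ to nearby
values of $t$, and the strict inequality $\Norm{Du}<2/\pi$ persists.

Hence $J=[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
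Leave the common mass $\min\{\rho,\bar\rho\}\,d\Vol$ in place, and pair the
remaining mass, of total $\frac12\Norm{\rho-\bar\rho}_{L^1}$, arbitrarily. As
$c\leq2$, this gives
$W_2^2(\mu,\nu)\leq\Norm{\rho-\bar\rho}_{L^1}
\leq\Vol(\S^n)\Norm{\rho-\bar\rho}_{L^\infty}$.
Now apply Theorem~\ref{thm: main 2}.
\end{proof}

\end{document}
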